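\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\fg{\mathfrak{g}}
\def\fn{\mathfrak{n}}
\def\ep{\varepsilon}

\begin{document}
\title[Nonlocal kinetic equations]{Evans--Krylov and Dini estimates for nonlocal fully nonlinear kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Evans--Krylov theorem for kinetic Bellman equations of order $\sigma\in(0,2)$ whose kernels are rough and non-symmetric. The data need only be Dini continuous, and we also construct classical solutions. The results extend to Kolmogorov chains and other homogeneous groups. The proof combines Dong and Zhang's series of Campanato semi-norms with a Liouville theorem, and uses no Krylov--Safonov estimate for the degenerate equation.
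\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the Bellman equation
\begin{equation}\label{kin}
\partial_tu+v\cdot\nabla_xu=\inf_{\beta\in\cA}(L_\beta u+f_\beta),
\end{equation}
where each $L_\beta$ is a nonlocal operator of order $\sigma$ acting only on $v$. It governs a particle whose velocity is a controlled jump process. In \cite{DZ18}, Dong and Zhang treated nondegenerate elliptic Bellman equations with Dini data. Their idea was to bound a series of lower-order semi-norms, one for each dyadic scale and each maximized over all centers. We use this idea to obtain an Evans--Krylov theorem and classical solvability for \eqref{kin}, with H\"older or merely Dini continuous data.

For concave second-order equations, the $C^{2,\alpha}$ estimate is due to Evans \cite{Ev} and Krylov \cite{Kr}. Safonov \cite{Sa} and Kovats \cite{Ko} allowed H\"older and Dini data. Caffarelli and Silvestre \cite{CS} proved the nonlocal theorem for smooth symmetric kernels. Variable coefficients, rough kernels, and parabolic equations were then studied by Jin and Xiong \cite{JX}, Serra \cite{Se}, Chang-Lara and Kriventsov \cite{CK}, and Dong and Zhang \cite{DZ19}. For Dini data, see \cite{DZ18,DJZ}. All of these works rest on Krylov--Safonov estimates for linear equations with measurable coefficients.

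For linear nonlocal kinetic equations, Schauder estimates were proved by Imbert and Silvestre \cite{IS}, who allow more general symmetric kernels than ours, by Hao, Wu, and Zhang \cite{HWZ}, and by Loher \cite{Lo}. Marino \cite{Mar} considered chains. Linear second-order Kolmogorov equations with Dini coefficients appear in \cite{PRS,Lo}. The obstacle to a nonlinear theory is the kinetic Krylov--Safonov problem posed by Silvestre \cite{Si}; see Goffi \cite{Go} for the same obstacle on Carnot groups. There has been much recent progress on Aleksandrov and Harnack estimates for second-order kinetic equations \cite{Zh,HZ,LMM,LMMNSZ}. For rough nonlocal kernels, however, the $L_p$ Aleksandrov estimate fails already in the elliptic case \cite{JiXu}. To our knowledge, no Evans--Krylov estimate was known for \eqref{kin}, even for constant data. We prove one without estimating the linearized degenerate equation.

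We work in the following setting. Let $\fg$ be a finite-dimensional nilpotent Lie algebra, $\fn=[\fg,\fg]$, and $X_0,X_1,\dots,X_d$ be a basis of a complement of $\fn$. These elements generate $\fg$. We assume that there are automorphisms $D_r$, $r>0$, with
$$
D_rX_0=r^\sigma X_0,\qquad D_rX_i=rX_i\quad(1\le i\le d).
$$
Then $\fn=\bigoplus_m\fn_m$, where $D_r=r^m$ on $\fn_m$ and $m\ge\min\{2,1+\sigma\}$. Let $G$ be $\fg$ with the Baker--Campbell--Hausdorff product $\circ$. Elements of $\fg$ also act as left-invariant vector fields. We write $z=(t,v,x)$ for $tX_0+\sum v_iX_i+x$, where $x=\sum x_m\in\fn$, and set
$$
\|z\|=\max\{|t|^{1/\sigma},|v|,|x_m|^{1/m}\},\quad H=\{t\le0\},\quad Q_r=\{z\in H:\|z\|\le r\}.
$$
We identify $y\in\bR^d$ with $(0,y,0)$. With $X=(X_1,\dots,X_d)$ and $d\nu=|y|^{-d-\sigma}dy$, let
$$
L_\beta u(z)=\int_{\bR^d}\delta u(z,y)\,a_\beta(z,y)\,d\nu,
$$
$$
\delta u(z,y)=u(z\circ y)-u(z)-\big(1_{\sigma>1}+1_{\sigma=1}1_{|y|\le1}\big)\,y\cdot Xu(z).
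$$
Here $0<\lambda\le a_\beta\le\Lambda$, and $a_\beta$ is only measurable in $y$. When $\sigma=1$, the integral is a principal value and we require
\begin{equation}\label{cancel}
\int_{r<|y|<R}y\,a_\beta(z,y)\,d\nu=0\quad\text{for all }0<r<R.
\end{equation}
Our equation is
\begin{equation}\label{main}
X_0u=\inf_{\beta\in\cA}(L_\beta u+f_\beta).
\end{equation}
Up to a polynomial change of coordinates, \eqref{kin} is the case $X_0=\partial_t+v\cdot\nabla_x$, $X_i=\partial_{v_i}$. Other examples are the chains $X_0=\partial_t+v\cdot\nabla_{x_1}+x_1\cdot\nabla_{x_2}+\dots+x_{n-1}\cdot\nabla_{x_n}$, and equations with horizontal jumps on any Carnot group, where $X_0=\partial_t$.

For a function $g$ on $H$, put
$$
\omega_g(r)=\sup_{z\in H,\,\zeta\in Q_r}|g(z\circ\zeta)-g(z)|.
$$
We call $g$ Dini continuous if $\sum_{j\ge0}\omega_g(2^{-j})<\infty$. In $\omega_a$, $\omega_f$, and all norms of $a$ and $f$, a supremum over $\beta$ and $y$ is understood. Let $\cP$ be the span of $1,t$ if $\sigma<1$, and of $1,t,v_1,\dots,v_d$ if $\sigma\ge1$. For $\Omega\subset H$, define
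$$
E(u;r;\Omega)=r^{-\sigma}\sup_{z\in\Omega}\inf_{p\in\cP}\|u(z\circ\cdot)-p\|_{L_\infty(Q_r)},\quad
S_r(u;\Omega)=\sum_{j=0}^\infty E(u;2^{-j}r;\Omega).
$$
We omit $\Omega$ when $\Omega=H$, and put $S(u)=\sum_{j\in\mathbb Z}E(u;2^j)$. Let $\cB$ be the space of bounded continuous functions on $H$ with $S(u)<\infty$. We shall see that both sides of \eqref{main} are defined pointwise for $u\in\cB$.

Our first result is an interior estimate.

\begin{theorem}\label{thm1}
Let $\sigma\in(0,2)$. There are $\hat\alpha,\vartheta\in(0,1)$, depending only on $G$, $\sigma$, $\lambda$, and $\Lambda$, with the following property. Let $a$, $f$, and $u$ be bounded and Dini continuous in $H$. Suppose that $\eta u\in\cB$ for all $\eta\in C_0^\infty(\{\|z\|<1\})$ and that \eqref{main} holds in $H\cap\{\|z\|<1\}$. Set
$$
\cN=\|u\|_{L_\infty}+\|f\|_{L_\infty}+\sum_{j=0}^\infty\big(\omega_u(2^{-j})+\omega_f(2^{-j})\big).
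$$
Then for $r\in(0,1]$,
\begin{align}
S_r(u;Q_{1/2})\le C\cN r^{\hat\alpha}+C\sum_{j=0}^\infty&\min\{1,(2^jr)^{\hat\alpha}\}\nonumber\\
&\cdot\big(\omega_f(2^{-j})+\omega_u(2^{-\vartheta j})+\cN\omega_a(2^{-j})\big),\label{est}
\end{align}
where $C$ depends only on $G$, $\sigma$, $\lambda$, $\Lambda$, and $\omega_a$. The right-hand side of \eqref{est} tends to zero as $r\to0$. It is a modulus of continuity in $Q_{1/2}$ for $X_0u$, and also for $Xu$ when $\sigma\ge1$. Moreover, $|X_0u|+\sup_\beta|L_\beta u|\le C\cN$ in $Q_{1/2}$.
\end{theorem}

In particular, if $\omega_a(r)+\omega_f(r)+\omega_u(r^\vartheta)\le Cr^\gamma$ for some $\gamma\in(0,\hat\alpha)$, then $E(u;r;Q_{1/2})\le Cr^\gamma$. For \eqref{kin}, this is a bound in the kinetic H\"older space $C^{\sigma+\gamma}$ of \cite{IS}, that is, the Evans--Krylov estimate.

Theorem \ref{thm1} is an a priori estimate. Our second result provides solutions of
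\begin{equation}\label{res}
X_0u+\mu u=\inf_{\beta\in\cA}(L_\beta u+f_\beta)\quad\text{in }H.
\end{equation}
A bounded continuous $u$ is called a viscosity subsolution if $X_0\psi+\mu u\le\inf_\beta(L_\beta\psi+f_\beta)$ at every point where $u-\psi$ attains its maximum over $H$. Here $\psi$ is any smooth function of at most logarithmic growth. Supersolutions are defined symmetrically.

\begin{theorem}\label{thm2}
Let $\sigma\in(0,2)$ and $\mu>0$, and let $a$ and $f$ be bounded and Dini continuous in $H$. Then \eqref{res} has a unique bounded viscosity solution. It belongs to $\cB$ and satisfies the equation at every point. It obeys \eqref{est} with $H$ in place of $Q_{1/2}$, with all terms involving $u$ deleted from $\cN$ and from the right-hand side, and with $C$ depending also on $\mu$.
\end{theorem}

\begin{remark}
Concavity is used only when $\sigma>1$. For $\sigma\le1$, the proofs below give both theorems for Isaacs equations, where $\inf$ is replaced by $\inf\sup$. We do not claim that the constants are uniform as $\sigma\to2$.
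\end{remark}

The proof has three parts. The first is a Liouville theorem. Since $E$ is a supremum over all centers, the increments of a blow-up limit in a commutator direction are bounded. We translate such an increment until it attains its supremum, and propagate the maximum along the jumps and the drift. This shows that the limit does not depend on $x$, which removes the degeneracy. The translation argument is modeled on those of Choquet and Deny \cite{ChD} and Margulis \cite{Ma} for harmonic functions on groups, and the propagation follows Bony \cite{Bo}. In the second part, a blow-up argument as in \cite{Se,DZ19} gives estimates and solvability for H\"older data. In the third part, we follow the scheme of \cite{DZ18}. The error made by smoothing the kernels at scale $r$ is at most $C\omega_a(r)S(u)$, and it is absorbed after summing over scales. We compare $u$ with the solution of a damped equation in all of $H$, which avoids both kinetic boundary value problems and growing tails.

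Section 2 collects properties of the series $S$ and the maximum principles. Section 3 contains the Liouville theorem, the global estimates, and finally the localization.

\section{Preliminaries}

Unless stated otherwise, $C$ depends only on $G$, $\sigma$, $\lambda$, $\Lambda$, and the exponent $\alpha$ below. We have $z^{-1}=-z$, Lebesgue measure is bi-invariant, and $Q_r\circ Q_r\subset Q_{C_0r}$, where $C_0$ is a power of $2$. The map $z\mapsto(t,v)$ is a homomorphism, so $p(\zeta\circ\cdot)-p$ is constant for $p\in\cP$. The conjugate $\zeta^y=y^{-1}\circ\zeta\circ y$ has the same $(t,v)$ components as $\zeta$. For some $\theta\in(0,1)$ depending on $G$ and $\sigma$,
\begin{equation}\label{conj}
z\circ\zeta\circ y=z\circ y\circ\zeta^y,\qquad\|\zeta^y\|\le Cr^\theta\max\{r,|y|\}^{1-\theta}\quad\text{for }\zeta\in Q_r.
\end{equation}
Indeed, by dilation we may assume $\max\{r,|y|\}=1$. Then $|\zeta^y|\le C|\zeta|\le Cr^{\sigma_1}$ in the Euclidean norm, where $\sigma_1=\min\{\sigma,1\}$, and \eqref{conj} follows.

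Throughout, $\alpha$ satisfies
\begin{equation}\label{alpha}
0<\alpha\le\theta\sigma(2-\sigma)/16,\qquad\sigma+\alpha<\lfloor\sigma\rfloor+1.
\end{equation}
For $0<\gamma\le\sigma_1$, put $[g]_\gamma=\sup_rr^{-\gamma}\omega_g(r)$. Also put $[u]_{\sigma+\alpha}=\sup_rr^{-\alpha}E(u;r)$. Adding the sup norm gives norms $\|\cdot\|_\gamma$, $\|\cdot\|_{\sigma+\alpha}$ and Banach spaces $C^\gamma$, $C^{\sigma+\alpha}$ of continuous functions on $H$. Splitting the series at scale $\ep$ gives
\begin{equation}\label{intS}
S(u)\le C\ep^\alpha[u]_{\sigma+\alpha}+C\ep^{-\sigma}\|u\|_{L_\infty}.
\end{equation}
By Taylor's formula and \eqref{alpha}, $\|u\|_{\sigma+\alpha}$ is controlled by the sup norms of the derivatives of $u$ of order at most two along a basis of $\fg$.

The first two lemmas adapt the estimates of \cite{DZ18} to $G$. When $\sigma<1$, terms containing $Xu$ are to be omitted. On $\{t=0\}$, the derivative $X_0u$ is one-sided.

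\begin{lemma}\label{lem1}
Let $u$ be continuous in $H$ with $S_r(u)<\infty$ for all $r$. Then $X_0u$ and $Xu$ exist, and for $z\in H$ and $\zeta=(\tau,h,\xi)\in Q_r$,
\begin{gather}
|u(z\circ\zeta)-u(z)-\tau X_0u(z)-h\cdot Xu(z)|\le Cr^\sigma S_r(u),\label{taylor}\\
\omega_{X_0u}(r)+r^{1-\sigma}\omega_{Xu}(r)\le CS_{C_0r}(u).\label{mod}
\end{gather}
If $u$ is bounded, $0<\gamma\le\sigma_1$, and $\ep>0$, then
\begin{equation}\label{int}
[u]_\gamma\le C\ep^{-\gamma}\|u\|_{L_\infty}+C\sum_{j=0}^\infty(2^{-j}\ep)^{\sigma-\gamma}E(u;2^{-j}\ep).
\end{equation}
\end{lemma}

\begin{proof}
Let $p_{z,r}=c_{z,r}+A_{z,r}t+B_{z,r}\cdot v\in\cP$ be a best approximation of $u(z\circ\cdot)$ in $Q_r$. The sup norm of $c+At+B\cdot v$ in $Q_r$ is comparable to $|c|+r^\sigma|A|+r|B|$, and
\begin{equation}\label{chain}
\|p_{z,r}-p_{z,r/2}\|_{L_\infty(Q_{r/2})}\le2r^\sigma E(u;r).
\end{equation}
Hence the slopes at scales $2^{-j}r$ converge to limits $A$ and $B$, with
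\begin{equation}\label{slopes}
|A_{z,r}-A|\le CS_r(u),\qquad|B_{z,r}-B|\le C\sum_{j=0}^\infty(2^{-j}r)^{\sigma-1}E(u;2^{-j}r).
\end{equation}
This gives \eqref{taylor}, with $A$ and $B$ as coefficients, at all of these scales. Since $S_{2^{-j}r}(u)\to0$, we get $A=X_0u(z)$ and $B=Xu(z)$.

Next, $p_{z,C_0r}(\zeta\circ\cdot)$ and $p_{z\circ\zeta,r}$ differ by at most $Cr^\sigma E(u;C_0r)$ in $Q_r$. Comparing their slopes and using \eqref{slopes} yields \eqref{mod}.

For \eqref{int}, put $\rho_j=2^{-j}\ep$. Increments with $\|\zeta\|>\ep$ are bounded by the first term. If $\rho_{i+1}<\|\zeta\|\le\rho_i$, write
$$
u(z\circ\cdot)=p_{z,\ep}+\sum_{j=1}^i(p_{z,\rho_j}-p_{z,\rho_{j-1}})+\big(u(z\circ\cdot)-p_{z,\rho_i}\big).
$$
Now use \eqref{chain} and the bound $|p(\zeta)-p(0)|\le C(\|\zeta\|/\rho)^\gamma\|p\|_{L_\infty(Q_\rho)}$, valid for $p\in\cP$ and $\zeta\in Q_\rho$.
\end{proof}

\begin{lemma}\label{lem2}
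(i) Let $|b(y)|\le1$, and let $b$ satisfy \eqref{cancel} if $\sigma=1$. For $u\in\cB$,
\begin{equation}\label{Lbound}
\Big|\int_{|y|\le r}\delta u(z,y)b(y)\,d\nu\Big|\le CS_r(u),\qquad\Big|\int_{\bR^d}\delta u(z,y)b(y)\,d\nu\Big|\le CS(u).
\end{equation}

(ii) Let $u$ be continuous, possibly unbounded, with $[u]_{\sigma+\alpha}\le1$. Let $z\in H$ and $z'\in z\circ Q_r$. If $\sigma=1$, replace $1_{|y|\le1}$ by $1_{|y|\le r}$ in $\delta u$; by \eqref{cancel} this changes none of our operators. Then for some $\sigma'\in(0,\sigma)$,
\begin{equation}\label{incr}
|\delta u(z',y)-\delta u(z,y)|\le Cr^{\sigma+\alpha}\min\big\{(|y|/r)^{\sigma+\alpha},(|y|/r)^{\sigma'}\big\}.
\end{equation}
The $\nu$-integral of the right-hand side is $Cr^\alpha$. Consequently, for $u\in C^{\sigma+\alpha}$,
\begin{equation}\label{Lmod}
\omega_{L_\beta u}(r)\le Cr^\alpha[u]_{\sigma+\alpha}+C\omega_a(r)S(u).
\end{equation}
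\end{lemma}

\begin{proof}
(i) For $|y|\le r$, we have $|u(z\circ y)-u(z)-B_{z,r}\cdot y|\le2r^\sigma E(u;r)$. Consider the integral over an annulus contained in $\{r/2\le|y|\le r\}$. If $\sigma<1$ there are no linear terms, and if $\sigma=1$ they integrate to zero. In both cases the integral is bounded by $CE(u;r)$. If $\sigma>1$, \eqref{slopes} gives the bound $C\sum_{j\ge0}2^{-j(\sigma-1)}E(u;2^{-j}r)$. Summing over dyadic annuli proves \eqref{Lbound}.

(ii) For $|y|\le r$, apply \eqref{taylor} to each term. For $|y|>r$, write $z'=z\circ\zeta$ with $\zeta=(\tau,h,\xi)$, and apply \eqref{taylor} at $z$ and at $z\circ y$. By \eqref{conj},
\begin{align*}
&\big(u(z'\circ y)-u(z')\big)-\big(u(z\circ y)-u(z)\big)\\
&=\tau\big(X_0u(z\circ y)-X_0u(z)\big)+h\cdot\big(Xu(z\circ y)-Xu(z)\big)+O\big((r^\theta|y|^{1-\theta})^{\sigma+\alpha}\big).
\end{align*}
By \eqref{mod}, the first two terms are bounded by $Cr^\sigma|y|^\alpha$ and $Cr|y|^{\sigma+\alpha-1}$. When $\sigma>1$, there is also the term $|y||Xu(z')-Xu(z)|\le C|y|r^{\sigma+\alpha-1}$. By \eqref{alpha}, every power of $|y|$ here is less than $\sigma$. This proves \eqref{incr}, and \eqref{Lmod} follows from it and (i).
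\end{proof}

Let $\cM^+u$ and $\cM^-u$ be the supremum and infimum of $Lu$ over all operators with coefficients $a=a(y)\in[\lambda,\Lambda]$, subject to \eqref{cancel} if $\sigma=1$.

\begin{lemma}\label{lem3}
Let $u_k\in\cB$ be uniformly bounded, with $\sup_kS_r(u_k)\to0$ as $r\to0$. Then there are a subsequence and $u\in\cB$ such that $u_k\to u$, $X_0u_k\to X_0u$, and $Lu_k\to Lu$ locally uniformly in $H$. The last convergence is uniform over coefficients bounded by $\Lambda$ (and satisfying \eqref{cancel} if $\sigma=1$). Moreover, $E(u;r)\le\liminf_kE(u_k;r)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1}, $u_k$, $X_0u_k$, and $Xu_k$ are bounded and equicontinuous, so a subsequence of them converges locally uniformly. The bound on $E(u;r)$ is immediate. Passing to the limit in \eqref{taylor} identifies the limits of the derivatives. In $L(u_k-u)$, the part $|y|\le r$ is uniformly small by \eqref{Lbound}, and the rest tends to zero by dominated convergence.
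\end{proof}

Fix a nonnegative smooth $\varrho$ with unit integral, supported in the interior of $Q_1$, and set
$$
g^r(z)=\int g(z\circ D_r\xi)\varrho(\xi)\,d\xi.
$$
If $g$ is bounded, then $g^r$ is smooth near $H$ and all its left-invariant derivatives are bounded. Mollifying $a_\beta$ in $z$ preserves ellipticity and \eqref{cancel}.

\begin{lemma}\label{lem4}
Suppose $\omega_g\le\omega$, where $\omega(s)$ is nondecreasing and $s^{-\alpha}\omega(s)$ is nonincreasing. Then
$$
\|g^r-g\|_{L_\infty}\le\omega(r),\qquad\omega_{g^r}\le C\omega,\qquad[g^r]_\alpha\le Cr^{-\alpha}\omega(r).
$$
\end{lemma}

\begin{proof}
The first bound is clear. By dilation, take $r=1$. For $s\ge1$, we get $\omega_{g^1}(s)\le3\omega(s)\le3s^\alpha\omega(1)$. For $s\le1$ and $\zeta\in Q_s$,
$$
g^1(z\circ\zeta)-g^1(z)=\int\big(g(z\circ\xi)-g(z)\big)\big(\varrho(\zeta^{-1}\circ\xi)-\varrho(\xi)\big)\,d\xi.
$$
This is bounded by $C\omega(C_0)s^{\sigma_1}\le Cs^\alpha\omega(1)\le C\omega(s)$.
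\end{proof}

We turn to maximum principles. Fix a smooth $\Phi\ge0$ on $G$ which vanishes only at $0$ and, outside a compact set, is the logarithm of a smooth homogeneous norm. By homogeneity, its left-invariant derivatives of positive order are bounded. Also $|\Phi(z\circ y)-\Phi(z)|\le C\log(2+|y|)$. Hence
\begin{equation}\label{Phi}
|X_0\Phi(z)|+\int|\delta\Phi(z,y)|\,d\nu\le C.
\end{equation}
At a point where a function $w$ attains its maximum over $H$, we have $X_0w\ge0$ and $\delta w\le0$. Applying this to $w-\ep\Phi$ and letting $\ep\to0$, we obtain for $w\in\cB$ and $\mu>0$ that
\begin{equation}\label{mp}
X_0w+\mu w\le\cM^+w+c\ \text{ in }H\quad\Longrightarrow\quad w\le c/\mu.
\end{equation}
The same holds if $\cM^+$ is replaced by a linear operator with coefficient in $[0,\Lambda]$.

\begin{lemma}\label{lem5}
Let $w\in\cB$ satisfy $X_0w\le\cM^+w$ and $w\le w(0)$ in $H$. Then for each $R>0$ there is $z\in H$ such that $w=w(0)$ in $z\circ Q_R$.
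\end{lemma}

\begin{proof}
Let $Z=\{z\in H:w(z)=w(0)\}$. At $z\in Z$,
$$
0\le X_0w(z)\le\cM^+w(z)\le\lambda\int\big(w(z\circ y)-w(0)\big)\,d\nu.
$$
Thus $z\circ y\in Z$ for all $y$. It follows that $Z\circ K=Z$, where $K$ is the group generated by $\bR^d$. This is the closed subgroup whose Lie algebra $\mathfrak k$ is generated by $X_1,\dots,X_d$. Note that $X_0\notin\mathfrak k$.

We claim that if $\psi$ is smooth, $\psi\le0$ on $Z$, and $\psi(z_0)=0$ for some $z_0\in Z$, then
\begin{equation}\label{tangent}
X_0\psi(z_0)\ge0.
\end{equation}
Choose a complement $\mathfrak m$ of $\mathfrak k$ that contains $X_0$. The map $\xi\mapsto z_0\circ\xi\circ K$ is a diffeomorphism from a small ball in $\mathfrak m$ onto an open subset of $G/K$. Let $\chi\ge0$ be a cutoff function supported in this ball and equal to $1$ near $0$. Define $\tilde\psi=\chi(\xi)\psi(z_0\circ\xi)$ on the coset $z_0\circ\xi\circ K$, and $\tilde\psi=0$ on all remaining cosets. Then $\tilde\psi$ is smooth and bounded, $\delta\tilde\psi\equiv0$, and $X_0\tilde\psi(z_0)=X_0\psi(z_0)$. Since $Z$ is a union of cosets, $\tilde\psi\le0$ on $Z$.

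Fix $c>0$ and put $\Psi=\tilde\psi-c\,\Phi(z_0^{-1}\circ\cdot)$. Let $z_\ep$ maximize $w+\ep\Psi$ over $H$. Then $\ep\Psi(z_\ep)\ge w(0)-w(z_\ep)\ge0$. So the points $z_\ep$ are bounded, and any limit point as $\ep\to0$ lies in $Z\cap\{\Psi\ge0\}=\{z_0\}$. At $z_\ep$, by \eqref{Phi},
$$
-\ep X_0\Psi\le X_0w\le\cM^+w\le\ep\cM^+(-\Psi)\le Cc\ep.
$$
Dividing by $\ep$, and letting $\ep\to0$ and then $c\to0$, we obtain \eqref{tangent}.

Now let $z_1\in Z$, $\gamma(s)=z_1\circ(-sX_0)$ for $s\ge0$, and $q(s)=\operatorname{dist}(\gamma(s),Z)^2$ in the Euclidean metric. Let $z_0\in Z$ be nearest to $\gamma(s)$. Applying \eqref{tangent} to $\psi(z)=q(s)-|\gamma(s)-z|^2$ gives $(\gamma(s)-z_0)\cdot X_0(z_0)\ge0$. Therefore the upper right derivative of $q$ at $s$ is at most
$$
2(\gamma(s)-z_0)\cdot\big(X_0(z_0)-X_0(\gamma(s))\big)\le C'q(s),
$$
with $C'$ locally bounded in $s$. By Gronwall's inequality, $q\equiv0$.

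Since $0\in Z$, the set $Z$ contains the semigroup generated by $\bR^d$ and $\{-sX_0:s\ge0\}$. By Krener's theorem \cite{Kre}, the forward orbit of a point under a bracket generating family of vector fields has nonempty interior. So this semigroup contains a translate of some $Q_r$. As it is invariant under dilations, the assertion follows.
\end{proof}

Finally, we quote two estimates for viscosity solutions in the nondegenerate case $\fn=0$. They are \cite[Theorem 7.1]{SS} and \cite[Corollary 6.2]{CD}, in the form given in \cite[Propositions 2.4 and 2.3]{DZ19}. Write $\|g\|_*=\int_{\bR^d}|g(v)|(1+|v|^{d+\sigma})^{-1}dv$.

\begin{lemma}\label{lem6}
There are $\gamma_0\in(0,1)$ and $C$, depending only on $d$, $\sigma$, $\lambda$, and $\Lambda$, such that the following hold.

(i) If $\cM^-W\le\partial_tW\le\cM^+W$ in $Q_1\subset\bR^{1+d}$, then for $z,z'\in Q_{1/2}$,
$$
|W(z)-W(z')|\le C\|z-z'\|^{\gamma_0}\sup_{-1\le t\le0}\|W(t,\cdot)\|_*.
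$$

(ii) If $w=w(v)$ satisfies $\cM^+w\ge0$ in $\{|v|<1\}$, then $w(0)\le C\|w^+\|_*$.
\end{lemma}

\section{Proofs}

We begin with the Liouville theorem. By \eqref{incr}, the operators in its statement are defined pointwise, although $U$ may grow too fast for $LU$ to exist.

\begin{proposition}\label{prop1}
Let $\alpha$ satisfy \eqref{alpha} and be sufficiently small, depending on $d$, $\sigma$, $\lambda$, and $\Lambda$. Let $U$ be continuous in $H$ with $[U]_{\sigma+\alpha}<\infty$, and put $W_\zeta=U(\zeta\circ\cdot)-U$ for $\zeta\in H$. Assume that

(a) $\cM^-W_\zeta\le X_0W_\zeta\le\cM^+W_\zeta$ in $H$ for every $\zeta\in H$;

(b) if $\sigma>1$, then $X_0W\le\cM^+W$ in $H$ for every finite convex combination $W$ of the functions $W_\zeta$.

\noindent Then $U\in\cP$.
\end{proposition}

\begin{proof}
{\em Step 1.} We show that $U$ does not depend on $x$, by descending induction on the weights in $\fn$. Suppose that $U$ is invariant under the normal subgroup $\fn_{>m}=\bigoplus_{m'>m}\fn_{m'}$, and let $T\in\fn_m$. Since $T$ is central modulo $\fn_{>m}$,
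$$
w(z):=U(z\circ T)-U(z)=W_T(z).
$$
The $(t,v)$ components of $T$ vanish. So by \eqref{taylor}, for all $n\ge1$ and $z\in H$,
\begin{equation}\label{sub}
\Big|\sum_{j=0}^{n-1}w(z\circ jT)\Big|=|U(z\circ nT)-U(z)|\le C_{U,T}\,n^{(\sigma+\alpha)/m}.
\end{equation}
In particular $w$ is bounded. Also $[w]_{\sigma+\alpha}\le2[U]_{\sigma+\alpha}$.

Let $M=\sup w$, and choose $z_k$ with $w(z_k)\to M$. By Lemma \ref{lem3}, a subsequence of $w(z_k\circ\cdot)$ converges to some $\tilde w\in\cB$. This function satisfies $X_0\tilde w\le\cM^+\tilde w$, $\tilde w\le\tilde w(0)=M$, and the bound on sums in \eqref{sub}. Lemma \ref{lem5} with $R\ge\|nT\|$ then gives $nM\le C_{U,T}\,n^{(\sigma+\alpha)/m}$ for every $n$. Since $m\ge\min\{2,1+\sigma\}>\sigma+\alpha$, we have $M\le0$. Replacing $T$ by $-T$, we get $w\equiv0$, which completes the induction.

{\em Step 2.} Now $U=U(t,v)$ and $X_0=\partial_t$. Subtract the Taylor polynomial of $U$ at $0$. This changes each $W_\zeta$ by a constant. By Lemma \ref{lem1},
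$$
|U|\le C_U\|z\|^{\sigma+\alpha},\qquad|\partial_tU|\le C_U\|z\|^\alpha,\qquad|XU|\le C_U\|z\|^{\sigma+\alpha-1}.
$$
Let $\zeta=(\tau,h)$, with $h=0$ if $\sigma>1$. By \eqref{taylor}, $|W_\zeta|\le C_{U,\zeta}(1+\|z\|)^\alpha$. Take $\alpha<\gamma_0$, apply Lemma \ref{lem6} (i) to $W_\zeta(D_R\,\cdot)$, and let $R\to\infty$. We find that $W_\zeta$ is constant.

If $\sigma\le1$, then $U$ is linear in $(t,v)$, and the bound on $|U|$ forces $U=0$. If $\sigma>1$, then $\partial_tU$ is constant and hence zero, so $U=U(v)$.

{\em Step 3.} Let $\sigma>1$. We give a short version, for fixed $\sigma$, of the argument in \cite{CS,Se,DZ19}. In this step, $C$ depends neither on $\alpha$ nor on $U$. Put
$$
e(v,y)=\delta U(v,y)-\delta U(0,y),\qquad P(v)=\int e^+\,d\nu,\qquad N(v)=\int e^-\,d\nu.
$$
By \eqref{incr}, $\sup_v|v|^{-\alpha}(P+N)<\infty$. Evaluating (a) at the origin gives $\kappa P\le N\le P/\kappa$, where $\kappa=\lambda/\Lambda$. If $P\equiv0$, then $e\equiv0$. Differentiating in $y$ shows that $DU$ is additive. Since it grows sublinearly, $U=0$. It remains to rule out $P\not\equiv0$.

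For a Borel set $A\subset\bR^d$, let $w_A=\int_Ae(\cdot,y)\,d\nu$. We claim that $\cM^+w_A\ge0$ in the viscosity sense. First suppose that $A$ is bounded and away from $0$. Up to an additive constant,
$$
w_A=\int_A\big(U(\cdot+y)-U\big)\,d\nu+\lim_{\ep\searrow0}\frac{U(\cdot-\ep b)-U}{\ep},\qquad b=\int_Ay\,d\nu.
$$
This is a limit of finite nonnegative combinations of increments of $U$. The convergence is locally uniform. It also holds in $\|\cdot\|_*$, because the combinations are dominated by a multiple of $(1+|v|)^{\sigma+\alpha-1}$. So the claim follows from (b) and the stability of viscosity subsolutions. For general $A$, truncate and use \eqref{incr} to pass to the limit in the same sense.

After multiplying $U$ by a positive constant and rescaling, we may assume that
$$
P(v)\le|v|^\alpha\ \text{ in }\bR^d,\qquad P(v_0)\ge1-\alpha\ \text{ for some }|v_0|=1.
$$
Take $A=\{y:e(v_0,y)>0\}$ and $g=|v|^\alpha-w_A$. Then $g\ge0$ and $g(v_0)\le\alpha$. Let $0\le\chi\le1$ be a smooth bump function supported in $\{|v-v_0|\le1/2\}$, with $\chi(v_0)=1$. The function $2\alpha\chi-g$ attains a positive maximum $M$ at some $v_1\in\operatorname{supp}\chi$. Thus $\psi=|v|^\alpha-2\alpha\chi+M$ lies above $w_A$ and touches it at $v_1$. Use the test function that equals $\psi$ in $\{|v-v_1|<\ep\}$ and $w_A$ elsewhere, and let $\ep\to0$. This gives
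$$
\lambda\int(\psi-w_A)(v_1+y)\,d\nu\le\cM^+\psi(v_1)\le C\alpha.
$$
For the last inequality, note that $\big||v|^\alpha-1\big|\le\alpha\big|\log|v|\big|(1+|v|^{1/2})$, and that the first two derivatives of $\psi$ are $O(\alpha)$ in $\{|v-v_1|\le1/4\}$. Since $g\le\psi-w_A+2\alpha$, we conclude that $\|g\|_*\le C\alpha$.

On the other hand, $w_A+w_{A^c}=P-N\le(1-\kappa)|v|^\alpha$. Hence
$$
w_{A^c}+\kappa\le g+\kappa(1-|v|^\alpha).
$$
As $w_{A^c}(0)=0$, Lemma \ref{lem6} (ii) applied to $w_{A^c}+\kappa$ gives $\kappa\le C\alpha$. This is impossible for small $\alpha$.
\end{proof}

We now fix such an $\alpha$, and set $\hat\alpha=\alpha/2$ and $\vartheta=\theta/4$. It is convenient to enlarge the class of equations. Call $F:\ell_\infty(\cA)\to\bR$ {\em admissible} if it is nondecreasing, $F(0)=0$, $F(s+c)=F(s)+c$ for constants $c$, and $F$ is concave in case $\sigma>1$. Then
\begin{equation}\label{F}
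\inf_\beta(s_\beta-s'_\beta)\le F(s)-F(s')\le\sup_\beta(s_\beta-s'_\beta).
\end{equation}
We abbreviate $F((L_\beta u+f_\beta)_\beta)$ to $F(Lu+f)$. The infimum is admissible, and so is $\inf\sup$ when $\sigma\le1$. Below, $F$ is always admissible and $f$ is bounded. The constants do not depend on $F$ or $\cA$.

\begin{proposition}\label{prop2}
If $u\in C^{\sigma+\alpha}$ satisfies $X_0u=F(Lu+f)$ in $H$, then
$$
[u]_{\sigma+\alpha}\le C\big([f]_\alpha+[a]_\alpha S(u)\big).
$$
\end{proposition}

\begin{proof}
For $z_0\in H$, let $I$ be the operator obtained by freezing $a_\beta$ and $f_\beta$ at $z_0$. By \eqref{F} and \eqref{Lbound},
$$
|X_0u-Iu|(z_0\circ z)\le C\big([f]_\alpha+[a]_\alpha S(u)\big)\|z\|^\alpha\quad\text{for }z\in H.
$$
Suppose that the assertion fails. For each member of a sequence of counterexamples, choose a center and a scale at which at least half of $[u]_{\sigma+\alpha}$ is attained. Then translate, dilate, and normalize. We obtain $u_k\in C^{\sigma+\alpha}$ and operators $I_k$, with admissible nonlinearities and data independent of $z$, such that
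$$
[u_k]_{\sigma+\alpha}\le1,\quad\inf_{p\in\cP}\|u_k-p\|_{L_\infty(Q_1)}\ge\tfrac12,\quad|X_0u_k-I_ku_k|\le\|z\|^\alpha/k\ \text{ in }H.
$$
Let $U_k$ be $u_k$ minus its Taylor polynomial at $0$. By Lemma \ref{lem1}, along a subsequence $U_k$, $X_0U_k$, and $XU_k$ converge locally uniformly to $U$, $X_0U$, and $XU$. Here $[U]_{\sigma+\alpha}\le1$ and $U\notin\cP$.

Let $W_k=\sum_ic_iu_k(\zeta_i\circ\cdot)-u_k$, where $c_i\ge0$, $\sum c_i=1$, and the sum has only one term if $\sigma\le1$. The operator $I_k$ commutes with left translations. By concavity and \eqref{F}, at each point
$$
X_0W_k\le I_k(u_k+W_k)-I_ku_k+o(1)\le\cM^+W_k+o(1).
$$
When the sum has one term, we also have $X_0W_k\ge\cM^-W_k-o(1)$. Replacing $u_k$ by $U_k$ changes $W_k$ only by a constant. By \eqref{incr}, for fixed $z$ the functions $\delta W_k(z,\cdot)$ have a common $\nu$-integrable majorant. So we can pass to the limit, and $U$ satisfies (a) and (b). This contradicts Proposition \ref{prop1}.
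\end{proof}

\begin{proposition}\label{prop3}
Let $\mu>0$ and $[a]_\alpha+\|f\|_\alpha<\infty$. Then the equation $X_0u+\mu u=F(Lu+f)$ in $H$ has a solution $u\in C^{\sigma+\alpha}$.
\end{proposition}

\begin{proof}
By \eqref{mp}, any solution in $C^{\sigma+\alpha}$ satisfies $\mu\|u\|_{L_\infty}\le\|f\|_{L_\infty}$. Apply Proposition \ref{prop2} with $f_\beta-\mu u$ in place of $f_\beta$, and absorb the lower-order terms by \eqref{intS} and \eqref{int}. This gives
\begin{equation}\label{apriori}
\|u\|_{\sigma+\alpha}\le C(\mu,[a]_\alpha)\|f\|_\alpha.
\end{equation}

{\em Step 1: a model operator.} Let $L^\circ$ have coefficient $\lambda1_{|y|\le1}$. By Hunt's theorem \cite{Hu}, $\mathcal G=L^\circ-X_0$ generates a L\'evy process $Z_s$ on $G$ starting at $0$. Its $t$ component is $-s$, so it stays in $H$. The jumps of $Z_s$ and the derivatives of $\Phi$ are bounded, so $|\mathcal Ge^{n\Phi}|\le C_ne^{n\Phi}$. Dynkin's formula, with stopping, gives $\mathbb E(1+\|Z_s\|)^n\le C_ne^{C_ns}$.

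Let $g$ be bounded together with all its left-invariant derivatives, and put
$$
u(z)=\mathbb E\int_0^\infty e^{-\mu_0s}g(z\circ Z_s)\,ds.
$$
For $Y\in\fg$, we have $Y[g(\cdot\circ\zeta)]=[(\operatorname{Ad}(\zeta^{-1})Y)g](\cdot\circ\zeta)$, and $\operatorname{Ad}(\zeta^{-1})$ is polynomial in $\zeta$. Hence, for a fixed large $\mu_0$, the left-invariant derivatives of $u$ up to order three are bounded. Thus $u\in C^{\sigma+\alpha}$. Since $u$ is the resolvent applied to $g$, it satisfies $X_0u+\mu_0u-L^\circ u=g$.

{\em Step 2: linear equations.} Let $L$ be a single operator with $[a]_\alpha<\infty$. For $\tau\in[0,1]$, set
$$
A_\tau=\tau(X_0+\mu-L)+(1-\tau)(X_0+\mu_0-L^\circ).
$$
By Lemmas \ref{lem1} and \ref{lem2}, $A_\tau$ is bounded from $C^{\sigma+\alpha}$ to $C^\alpha$. The maximum principle \eqref{mp} applies to it. Its nonlocal part differs from an operator with coefficient in $[\lambda,\Lambda]$ by $(1-\tau)J$, where
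$$
Ju(z)=\lambda\int_{|y|>1}\big(u(z\circ y)-u(z)\big)\,d\nu.
$$
By \eqref{conj} and $\alpha\le\theta\sigma/2$, we have $\|Ju\|_\alpha\le C\|u\|_{\sigma/2}$. This term is also absorbed by \eqref{int}. Hence $\|u\|_{\sigma+\alpha}\le C(\mu,[a]_\alpha)\|A_\tau u\|_\alpha$ for all $\tau$. By Step 1 and Lemmas \ref{lem4} and \ref{lem3}, $A_0$ is onto. By the method of continuity, $A_1$ is invertible.

{\em Step 3: finite $\cA$ and smooth $F$.} Fix $\beta_0\in\cA$ and consider the admissible functions $F_\tau(s)=\tau F(s)+(1-\tau)s_{\beta_0}$. The map
$$
(\tau,u)\mapsto X_0u+\mu u-F_\tau(Lu+f)
$$
is $C^1$ from $[0,1]\times C^{\sigma+\alpha}$ to $C^\alpha$. Its derivative in $u$ is $X_0+\mu-\sum_\beta c_\beta L_\beta$, where $c_\beta\in C^\alpha$, $c_\beta\ge0$, and $\sum c_\beta=1$. This is invertible by Step 2. So the set of $\tau$ for which a solution exists is open. It contains $0$, and it is closed by \eqref{apriori} and Lemma \ref{lem3}. Hence it contains $1$.

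{\em Step 4: the general case.} Let $\mathcal T\subset C^{\sigma+\alpha}\times H$ be finite and $\ep>0$. Split $\cA$ into finitely many classes so that, for every $(\psi,z)\in\mathcal T$, the bounded function $\beta\mapsto L_\beta\psi(z)+f_\beta(z)$ oscillates by at most $\ep$ on each class. Let $\pi(\beta)$ be a fixed representative of the class of $\beta$. The function $s\mapsto F((s_{\pi(\beta)})_\beta)$ of finitely many variables is admissible. Mollify it at scale $\ep$ and subtract the value at $0$. The result is smooth and admissible. The corresponding operator differs from the original one by at most $3\ep$ at each $(\psi,z)\in\mathcal T$.

Let $u_{\mathcal T,\ep}$ be the solution given by Step 3. By \eqref{apriori}, this net lies in a closed ball of $C^{\sigma+\alpha}$. By Lemma \ref{lem3}, the ball is compact for locally uniform convergence, and the maps $u\mapsto X_0u(z)$ and $u\mapsto(L_\beta u(z))_\beta\in\ell_\infty(\cA)$ are continuous on it. Let $u$ be a cluster point as $\mathcal T$ increases and $\ep\to0$. For each $z$, eventually $(u,z)\in\mathcal T$. By \eqref{F}, $u$ therefore satisfies the equation at $z$.
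\end{proof}

We come to the global Dini estimate. For a bounded nondecreasing $\omega$, put
$$
\omega^\sharp(r)=\sum_{j=0}^\infty\min\{1,(2^jr)^{\hat\alpha}\}\,\omega(2^{-j}),\qquad\tilde\omega(r)=\sup_{s\ge1}s^{-\alpha}\omega(sr).
$$
Then $\tilde\omega\ge\omega$, and $\tilde\omega$ has the monotonicity properties required in Lemma \ref{lem4}. We also have
$$
\tilde\omega(2^{-j})\le C\sum_{i=0}^j2^{-(j-i)\alpha}\omega(2^{-i})+2^{-j\alpha}\sup\omega.
$$
Since $\hat\alpha<\alpha$, exchanging the order of summation gives
\begin{equation}\label{tilde}
\tilde\omega^\sharp(r)\le C\big(\omega^\sharp(r)+r^{\hat\alpha}\sup\omega\big)\quad\text{for }r\le1.
\end{equation}
Note that $\omega^\sharp(1)$ is the Dini sum of $\omega$.

\begin{proposition}\label{prop4}
Let $a$ and $f$ be Dini continuous, and let $u\in\cB$ satisfy $X_0u=F(Lu+f)$ in $H$. Put $\cN_0=\|u\|_{L_\infty}+\|f\|_{L_\infty}+\omega_f^\sharp(1)$. Then for $r\le1$,
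$$
S(u)\le C\cN_0,\qquad S_r(u)\le C\omega_f^\sharp(r)+C\cN_0\big(r^{\hat\alpha}+\omega_a^\sharp(r)\big),
$$
where $C$ depends also on a Dini majorant of $\omega_a$.
\end{proposition}

\begin{proof}
Write
$$
E_k=E(u;2^{-k}),\qquad m_k=\tilde\omega_f(2^{-k})+\tilde\omega_a(2^{-k})S(u).
$$
Let $r=2^{-k}\le1$, and let $L^r_\beta$ have coefficient $a^r_\beta$. By \eqref{int}, $u\in C^\alpha$. So Proposition \ref{prop3} provides $w\in C^{\sigma+\alpha}$ with
$$
X_0w+r^{-\sigma}(w-u)=F(L^rw+f^r)\quad\text{in }H.
$$
By Lemma \ref{lem4} and \eqref{Lbound}, $|X_0u-F(L^ru+f^r)|\le Cm_k$. Applying \eqref{mp} to $\pm(w-u)$, we get
\begin{equation}\label{close}
\|w-u\|_{L_\infty}\le Cr^\sigma m_k.
\end{equation}
Put $V=r^\alpha[w]_{\sigma+\alpha}$. Proposition \ref{prop2} and Lemma \ref{lem4} give
\begin{equation}\label{V}
V\le C\big(\tilde\omega_f(r)+r^{\alpha-\sigma}[w-u]_\alpha+\tilde\omega_a(r)S(w)\big).
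\end{equation}
Using \eqref{close} at scales larger than $r$, we have
$$
S(w)\le S(u)+Cm_k+CV.
$$
By \eqref{int} with $\ep=2^{-i}r$,
$$
r^{\alpha-\sigma}[w-u]_\alpha\le C2^{i\alpha}m_k+C2^{-i\sigma}V+C\sum_{j=0}^\infty2^{-j(\sigma-\alpha)}E_{k+j}.
$$
Fix $i$ large, and then $k_0$ so that $\tilde\omega_a(2^{-k_0})$ is small. For $k\ge k_0$, the terms containing $V$ on the right of \eqref{V} are absorbed, and
$$
V\le Cm_k+C\sum_{j=0}^\infty2^{-j(\sigma-\alpha)}E_{k+j}.
$$
For $l\ge1$, \eqref{close} gives $E_{k+l}\le2^{-l\alpha}V+C2^{l\sigma}m_k$. Thus
$$
E_{k+l}\le C2^{-l\alpha}\sum_{j=0}^\infty2^{-j(\sigma-\alpha)}E_{k+j}+C2^{l\sigma}m_k,
$$
with $C$ independent of $l$. Sum this over $k\ge n$, where $n\ge k_0$, and put $T_n=\sum_{k\ge n}E_k$. For a fixed large $l$, we have $2^{-l\hat\alpha}\le1/4$ and
\begin{equation}\label{iter}
T_{n+l}\le2^{-l\hat\alpha}T_n+C\sum_{k=n}^\infty m_k.
\end{equation}
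Since $S(u)\le T_{n+l}+C2^{n\sigma}\|u\|_{L_\infty}$, it follows that
$$
S(u)\le\Big(\frac14+C\sum_{k=n}^\infty\tilde\omega_a(2^{-k})\Big)S(u)+C2^{n\sigma}\|u\|_{L_\infty}+C\tilde\omega_f^\sharp(1).
$$
By \eqref{tilde}, the bracket is at most $1/2$ for large $n$. As $S(u)$ is finite, this proves the first estimate. Iterating \eqref{iter}, we get for all $n\ge0$,
\begin{align*}
T_n&\le C2^{-n\hat\alpha}S(u)+C\sum_{i=0}^n2^{-(n-i)\hat\alpha}\sum_{k=i}^\infty m_k\\
&\le C2^{-n\hat\alpha}S(u)+C\sum_{k=0}^\infty\min\{1,2^{(k-n)\hat\alpha}\}m_k.
\end{align*}
Together with \eqref{tilde}, this gives the second estimate.
\end{proof}

In the remaining proofs, $F$ is the infimum, or $\inf\sup$ if $\sigma\le1$. The constants may depend on $\omega_a$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u_\ep\in C^{\sigma+\alpha}$ solve the equation with data $a^\ep$ and $f^\ep$. By \eqref{mp}, $\mu\|u_\ep\|_{L_\infty}\le\|f\|_{L_\infty}$. By Lemma \ref{lem4}, the data have moduli $C\tilde\omega_a$ and $C\tilde\omega_f$. Apply Proposition \ref{prop4} with $f^\ep_\beta-\mu u_\ep$ in place of $f_\beta$. The resulting term $[u_\ep]_\alpha$ is absorbed into $S(u_\ep)$ by \eqref{int}. In view of \eqref{tilde}, the functions $u_\ep$ satisfy the asserted estimate uniformly in $\ep$. By Lemma \ref{lem3} and \eqref{Lbound}, a subsequence converges to a pointwise solution $u\in\cB$ with the same estimate. By the monotonicity of $F$, it is a viscosity solution.

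Let $u'$ be a bounded viscosity subsolution. Put $\psi_\ep(z)=\int u((D_\ep\xi)\circ z)\varrho(\xi)\,d\xi$. This function is smooth, and $E(\psi_\ep;r)\le E(u;r)$. By Lemma \ref{lem3}, $\psi_\ep$, $X_0\psi_\ep$, and $L_\beta\psi_\ep$ converge to $u$, $X_0u$, and $L_\beta u$, locally uniformly in $z$ and uniformly in $\beta$. For fixed $c>0$, the function $u'-\psi_\ep-c\Phi$ attains its maximum in a compact set independent of $\ep$. At a maximum point, the two equations and \eqref{Phi} give $\mu(u'-u)\le Cc+o(1)$. Letting $\ep\to0$ and then $c\to0$, we get $u'\le u$. Supersolutions are treated in the same way, and uniqueness follows.
\end{proof}

It remains to localize Proposition \ref{prop4}. We use nested cutoff functions, as in \cite{DZ18}.

\begin{proof}[Proof of Theorem \ref{thm1}]
{\em Step 1.} For $k\ge0$, let $\rho_k=3/4-2^{-k-3}$. Choose smooth functions $0\le\eta_k\le1$ with $\eta_k=1$ for $\|z\|\le\rho_k$ and $\eta_k=0$ for $\|z\|\ge(\rho_k+\rho_{k+1})/2$. We may assume that their derivatives up to order two are bounded by $C4^k$. Below, $C_k$ denotes constants of the form $C^{k+1}$.

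Fix $k$, and write $\eta=\eta_k$, $u_1=\eta_{k+1}u$, and $u_2=u-u_1$. Then $\eta u=\eta u_1$, and
$$
L_\beta(\eta u)=\eta L_\beta u_1+u_1L_\beta\eta+B_\beta,\qquad B_\beta(z)=\int b(z,y)a_\beta(z,y)\,d\nu,
$$
where $b(z,y)=(u_1(z\circ y)-u_1(z))(\eta(z\circ y)-\eta(z))$. For a small $c>0$, we have $u_2(z\circ y)=0$ whenever $z\in\operatorname{supp}\eta$ and $|y|\le c2^{-k}$. Hence
$$
\eta L_\beta u_2=\eta J_\beta,\qquad J_\beta(z)=\int_{|y|>c2^{-k}}u_2(z\circ y)a_\beta(z,y)\,d\nu.
$$
Since $F$ is positively homogeneous, $X_0(\eta u)=F(L(\eta u)+g)$ in all of $H$, with
$$
g_\beta=\eta f_\beta+u_1X_0\eta-u_1L_\beta\eta-B_\beta+\eta J_\beta.
$$

{\em Step 2.} Put $A=\|u\|_{L_\infty}+\|f\|_{L_\infty}+[u_1]_{\sigma/2}$. We claim that for $r\le1$,
\begin{equation}\label{g}
\|g\|_{L_\infty}\le C_kA,\qquad\omega_g(r)\le C_k\big(\omega_f(r)+\omega_u(r^\vartheta)+Ar^\alpha+A\omega_a(r)\big).
\end{equation}
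For the first three terms of $g_\beta$, this follows from \eqref{Lbound} and \eqref{Lmod}.

For $B_\beta$, let $z'=z\circ\zeta$ with $\zeta\in Q_r$. Using \eqref{conj}, we have
\begin{gather*}
|b(z,y)|\le C_kA\min\{|y|^{1+\sigma/2},1\},\\
|b(z',y)-b(z,y)|\le C_kA\big(r^\theta(1+|y|)\big)^{\sigma/2}.
\end{gather*}
Take the geometric mean of these bounds with weights $1-s$ and $s=(2-\sigma)/8$. Since $(1+\sigma/2)(1-s)>\sigma$ and $s\theta\sigma/2\ge\alpha$, we get
$$
\int|b(z',y)-b(z,y)|\,d\nu\le C_kAr^\alpha.
$$
Also $\int|b|\,d\nu\le C_kA$. So $B_\beta$ satisfies the bounds in \eqref{g}.

For $J_\beta$, clearly $|J_\beta|\le C_kA$, so we may assume that $r$ is small. If $|y|\le r^{-\theta/2}$, then \eqref{conj} gives $\|\zeta^y\|\le Cr^{\theta/2}\le r^\vartheta$. Therefore
$$
|u_2(z'\circ y)-u_2(z\circ y)|\le\omega_u(r^\vartheta)+C_kAr^{\sigma_1\vartheta}.
$$
The region $|y|>r^{-\theta/2}$ contributes at most $CAr^{\sigma\theta/2}$. The variation of $a_\beta$ contributes at most $C_kA\omega_a(r)$. By \eqref{alpha}, both exponents of $r$ are at least $\alpha$. This proves \eqref{g}.

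{\em Step 3.} Note that $\sum_j\omega_u(2^{-\vartheta j})\le C\sum_j\omega_u(2^{-j})$. Proposition \ref{prop4} and \eqref{g} give, for some $C_*\ge4$,
\begin{equation}\label{sk}
s_k:=S(\eta_ku)\le C_*^{k+1}\big(\cN+[\eta_{k+1}u]_{\sigma/2}\big).
\end{equation}
By assumption and \eqref{int}, $u$ is of class $C^{\sigma/2}$ near $Q_{3/4}$. So \eqref{sk} shows that $s_k=O(C_*^{2k})$. Next apply \eqref{int} to the last term of \eqref{sk}, with $\ep^{\sigma/2}$ a small multiple of $C_*^{-k-3}$. We get
$$
s_k\le(2C_*^2)^{-1}s_{k+1}+CC_*^{2k}\cN.
$$
Multiply by $(2C_*^2)^{-k}$ and sum over $k\ge1$. The series converge and telescope, and we obtain $s_1\le C\cN$.

By \eqref{int}, it follows that $A\le C\cN$ when $k=0$. Proposition \ref{prop4} and \eqref{g} now give $S(\eta_0u)\le C\cN$, and they bound $S_r(\eta_0u)$ by the right-hand side of \eqref{est}. There is $r_0>0$ such that $Q_{1/2}\circ Q_{r_0}\subset Q_{5/8}$, where $\eta_0u=u$. Scales between $r_0$ and $1$ contribute at most $C\|u\|_{L_\infty}$. This proves \eqref{est}.

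The right-hand side of \eqref{est} tends to zero by dominated convergence. The moduli of continuity of $X_0u$ and $Xu$ follow from \eqref{mod} applied to $\eta_0u$. Finally, \eqref{Lbound} and the splitting $u=\eta_0u+(1-\eta_0)u$ give $|L_\beta u|\le C\cN$ in $Q_{1/2}$, and the equation gives the same bound for $X_0u$.
\end{proof}

\end{document}
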